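\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}_2^+(\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}

\title{A Hodge Criterion and a Finiteness Theorem for Teichm\"uller Curves in Meromorphic Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\"oller and Mullane asked for a Hodge-theoretic characterization of Teichm\"uller curves in strata of meromorphic differentials. We give one, in every stratum, for differentials whose absolute periods span the plane and whose residues do not. Such a differential generates a Teichm\"uller curve if and only if, along a small piece of its $\GL$-orbit, the span of its real and imaginary parts in relative cohomology contains a holomorphic form. We then prove that each meromorphic stratum contains only finitely many of these curves, and that they can be listed by an algorithm. Finiteness fails if either condition on the periods is dropped. We also exhibit non-arithmetic examples in every genus at least two.
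\end{abstract}

\tableofcontents

\section{Introduction}

The boundary of an orbit closure of translation surfaces is assembled from linear subvarieties of strata of meromorphic differentials \cite{Ben, BDG}. This led M\"oller and Mullane \cite{MM} to study the smallest interesting subvarieties of this kind. Following them, a \emph{Teichm\"uller curve} in a meromorphic stratum is an irreducible two-dimensional algebraic subvariety that is locally defined by real linear equations in period coordinates. Every differential with two non-parallel saddle connections lies on a two-dimensional manifold defined by such equations. The difficulty is to decide when this manifold is algebraic. It need not be, as Bakker and Mullane show in the appendix to \cite{MM}.

For holomorphic differentials the question is well understood. The orbit is algebraic exactly when the Veech group is a lattice, and M\"oller \cite{MolVHS} characterized the resulting curves by the presence of a maximal Higgs summand of rank two in their variation of Hodge structure. In the presence of poles the Veech group is never a lattice, and a Teichm\"uller curve is made of several orbits. The main result known is the following, in which \emph{obvious} means obtained from coverings and conditions on residues.

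\begin{theorem}[\cite{MM}]
Every Teichm\"uller curve in a hyperelliptic component of a meromorphic stratum is obvious.
\end{theorem}

Schwab found non-obvious curves in the boundary of the gothic locus, see \cite[\S1]{MM}. M\"oller and Mullane ask for a characterization of meromorphic Teichm\"uller curves in metric or Hodge-theoretic terms \cite[\S2.1]{MM}. We give a Hodge-theoretic one for the following class.

\begin{definition}
A meromorphic differential is \emph{non-elementary} if its periods over closed curves span $\bC$ over $\bR$, and its residues do not. A Teichm\"uller curve is \emph{non-elementary} if it is generated by such a differential.
\end{definition}

On an elementary curve, either the absolute periods are locally constant up to scale, or two residues serve as coordinates. In both cases the tangent plane has no rank two part in the cohomology of the closed surface. Below, $Z$ and $P$ denote the sets of zeros and poles, and both are assumed non-empty.

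\begin{theorem}
\label{HodgeThm}
For a non-elementary meromorphic differential, the following are equivalent.
\begin{enumerate}
\item[(1)] It generates a Teichm\"uller curve.
\item[(2)] Every $(X,\omega)$ near it in its $\GL$-orbit carries a non-zero holomorphic $1$-form $\eta$ such that
$$[\eta]\in\bC[\Re\omega]+\bC[\Im\omega]\subset H^1(X\setminus P,Z;\bC).$$
\end{enumerate}
In particular, all residues vanish on a non-elementary Teichm\"uller curve.
\end{theorem}

Condition (2) is local, and it presupposes neither closedness nor algebraicity. For a holomorphic differential it would hold trivially, with $\eta=\omega$.

The holomorphic stratum $\cH(2)$ contains infinitely many Teichm\"uller curves, even infinitely many primitive ones \cite{Calta, McM}. Finiteness theorems in holomorphic strata, such as \cite{MW, EFW}, therefore require a hypothesis on the trace field or on the ambient orbit closure. Our second result shows that a single pole changes the picture.

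\begin{theorem}
\label{FinThm}
Every stratum of meromorphic differentials contains only finitely many non-elementary Teichm\"uller curves. There is an algorithm that lists them, given the stratum.
\end{theorem}

Both conditions in the definition are needed. The residues are algebraic period coordinates on $\cH(2,-1,-1,-1,-1)$. The differences of the critical values of $\int\omega$ are algebraic period coordinates on $\cH(1,1,1,1,-6)$. Each of these three-dimensional strata therefore contains uncountably many Teichm\"uller curves. For elementary curves we prove only a flat criterion, Proposition \ref{AlgProp}. In some strata there are no elementary curves at all.

\begin{corollary}
\label{MinCor}
A stratum with one zero and with one or two poles contains only finitely many Teichm\"uller curves. It contains none if one of the poles is simple. A meromorphic stratum in which all zeros are simple contains no non-elementary Teichm\"uller curve.
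\end{corollary}

Section \ref{ExSect} presents non-obvious curves whose fields of definition have arbitrarily large degree.

The proofs use the walls along which all saddle connections become parallel. To each end of a wall we attach a rational matrix, its twist operator, taken from a finite list. Condition (2) forces the tangent plane to be invariant under these matrices. This gives eigenvector equations like those of the Thurston--Veech construction \cite{Veech}. The matrices have entries of both signs, so the Perron--Frobenius theorem does not apply, and the main work is a rigidity statement that replaces it. The implication from (1) to (2) relies on the theorems of Deligne that are used for holomorphic differentials in \cite{MolVHS, MolTor, Filip}. Condition (2) is a relative analogue of the Hodge--Teichm\"uller condition of \cite{MW}.

\section{Definitions and Preliminaries}

\noindent \textbf{Strata and Periods:} Fix a meromorphic stratum, with zeros and poles labeled. Put $H=H^1(X\setminus P,Z;\bR)$ and $n=\dim H$. Let $W_0\subset H$ consist of the classes that vanish on all closed curves, and let $W_1$ consist of those that vanish on the loops around the poles. The cup product on $W_1/W_0=H^1(X;\bR)$ gives an alternating form $\langle\cdot,\cdot\rangle$ on $W_1$.

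Let $V\subset H$ be the span of $[\Re\omega]$ and $[\Im\omega]$, and assume $\dim V=2$. We say that $(X,\omega)$ \emph{generates} a Teichm\"uller curve if its orbit lies in that curve. It is non-elementary exactly when $V\cap W_0=0$ and $V\cap W_1\neq0$.

\medskip

\noindent \textbf{Skeletons:} We recall the decomposition of \cite[\S3.3]{Boissy} and \cite[\S2.4]{HKK}. If $(X,\omega)$ has no vertical saddle connection, then its vertical separatrices cut it into half-planes and infinite strips. Each strip is crossed by one saddle connection, which we orient from left to right. These saddle connections form a basis $E$ of $H_1(X\setminus P,Z)$, so that $H=\bR^E$.

Setting the imaginary parts of their periods to zero gives a surface made of upper and lower half-planes, and of one half-infinite cylinder for each simple pole. The pieces are glued along the edges $E$ and along finitely many infinite horizontal \emph{rays}. We call this ribbon graph with rays a \emph{skeleton} $G$. The faces of its finite part correspond to the poles, and we use the same letter for a pole and its face. A stratum has finitely many skeletons up to isomorphism.

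For $\ell\in\bC^E$ with $\Re\ell>0$, let $X(G,\ell)$ be the surface with skeleton $G$ and periods $\ell$. By rotating, we define $X(G,\ell)$ whenever $\ell$ takes its values in an open half-plane bounded by a line through $0$. A subgraph of $G$ is again a skeleton, possibly disconnected, once the other half-edges at its vertices are turned into rays.

\medskip

\noindent \textbf{The Core:} The \emph{core} $K$ is the convex hull of $Z$. It is a finite union of saddle connections and triangles, it is a deformation retract of $X\setminus P$, and a geodesic that leaves it never returns \cite[\S2.3]{HKK}. Its complement has one component for each pole, called the \emph{polar domain}. We call a pole \emph{straight} if all saddle connections bounding its polar domain are parallel. These notions are $\GL$-equivariant.

\medskip

\noindent \textbf{Leaves, Chambers and Walls:} The period map from the marked stratum to $H_\bC$ is a local biholomorphism. Take the connected component through $(X,\omega)$ of the preimage of $V_\bC$, and divide by $\bC^*$. The result is a Riemann surface $\cL$, the \emph{leaf}, with a local biholomorphism to $\bP(V_\bC)$. Let $\Gamma$ be the stabilizer of $\cL$ in the pure mapping class group.

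The components of the preimage of the circle $\bP(V)$ are the \emph{walls} of $\cL$, and the components of the rest are its \emph{chambers}. A chamber $D$ is a projectivized $\GL$-orbit, and it maps isomorphically to a half-plane. Its surfaces share the same saddle connections, and each saddle connection is a non-zero linear functional on $V$. The set of saddle connection directions
$$\Theta(D)=\{[v]\in\bP(V) : v(e)=0\text{ for some saddle connection } e \text{ of } D\}$$
is countable. It is also closed, by \cite[Lem. 4.11]{BS} and \cite[Thm. 1.4]{Aul}.

If $[v]\notin\Theta(D)$, then a surface of $D$ with $[\Re\omega]=v$ has a skeleton $G$. The surfaces $X(G,v')$, with $v'$ in the cone $V\cap\bR_{>0}^E$, form a wall of $D$. In this way the walls of $D$ correspond to the components of $\bP(V)\setminus\Theta(D)$. We denote a wall by its marked skeleton, which is unique up to reversing all edges. The closure of the cone is spanned by two vectors $a$ and $b$, the \emph{ends} of the wall. When we consider the end $a$, we always write
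$$I=\{e\in E : a(e)=0\}.$$
This is a non-empty proper subset of $E$, and $b>0$ on $I$.

\section{Mutations of Walls}

\subsection{Passing an End}

Let $G$ be a skeleton and let $I\subset E$ be arbitrary. Let $G_I$ be the subgraph with all the vertices and with edge set $I$. The rays of $G_I$ are called \emph{prongs}. They are the rays of $G$ together with the half-edges of the edges outside $I$. The half-planes of $G_I$ are called \emph{sectors}. Each sector is bounded by two prongs and by a \emph{chain} of edges of $I$, which may be empty.

Let $\gamma_j$ be the boundary curves of a regular neighborhood of the finite part of $G_I$, with the boundary orientation. The curve $\gamma_j$ crosses an even number $2\kappa_j$ of prongs, and it passes through upper and lower sectors in turn. The curves with $\kappa_j=0$ surround simple poles, and we discard them. Let $k\pi$ be the sum of the cone angles, so that $2\kappa_j\leq k$. We write $p\subset I$ if every edge of the face $p$ lies in $I$.

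The next lemma is a form of the wall-crossing described in \cite{BS, HKK}.

\begin{lemma}
\label{MutLem}
Let $\Re\ell>0$ outside $I$, let $\ell\in i\bR_{>0}$ on $I$, and put $Y=X(G,\ell)$. Assign to each prong the sector that follows it clockwise.
\begin{enumerate}
\item[(a)] The vertical saddle connections of $Y$ are the edges of $I$. The two sectors assigned to an edge $e\notin I$ give the two sides of a vertical strip. The sector assigned to a ray of $G$ is a vertical half-plane at the pole of that ray.
\item[(b)] Let $G'$ be obtained by advancing every prong clockwise to the position of the next one, keeping the pairing of prongs into edges, and reversing the edges of $I$. Then $Y=X(G',\ell')$, with $\Re\ell'>0$ outside $I$ and $\ell'\in-i\bR_{>0}$ on $I$. Every ray keeps its pole, and an edge $e\notin I$ becomes
\begin{equation}
\label{SlideEq}
e'=e+f_1+\dots+f_r,
\end{equation}
where the $f_i$ are the edges in the chains of its two sectors, oriented as in $G$.
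\item[(c)] If $p\subset I$, then the polar domain of $p$ in $Y$ has vertical boundary. If $p\not\subset I$ and some vertical half-plane at $p$ has a non-empty chain, then $p$ is not straight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Re\ell$ tend to zero on $I$ in the strip decomposition. The strips of $I$ collapse to lines. The edges of $I$ turn counterclockwise to the vertical, while each prong continues to point to the right or to the left. Relative to $G_I$, each prong therefore enters the next sector clockwise. This proves (a).

The same argument for $G'$, with the edges of $I$ turning clockwise, produces the same strips and half-planes. Within a strip, $e$ joins the top of the left chain to the bottom of the right chain, and $e'$ joins the bottom of the left chain to the top of the right chain. This proves (b).

A geodesic that enters an open half-plane never leaves it. So the half-plane lies in a polar domain, and its chain lies on the boundary of that domain. A strip has an end at $p$ if and only if $p\not\subset I$. In that case the vertical lines of the strip pass from the core into the polar domain, whose boundary thus has a non-vertical edge. This proves (c).
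\end{proof}

We call $G'$ the clockwise \emph{mutation} of $G$ at $I$, and we say that $e$ \emph{slides along} $f_1,\dots,f_r$. If $r=0$, then $e$ does not slide. The counterclockwise mutation is defined symmetrically.

Now let $a$ be an end of a wall $G$. The surfaces $X(G,a\pm ib)$ lie in the two chambers adjacent to $G$, and the two mutations at $I$ are the next walls of these chambers. They have the same end $a$ and the same graph $G_I$. Repeated clockwise mutation produces a sequence of walls and chambers with this common end, which we call a \emph{cusp}. As we go around the cusp, a prong that crosses $\gamma_j$ visits every sector along $\gamma_j$ within $k$ steps. The \emph{distance} between two walls is the least number of mutations that joins them.

\subsection{Algebraic Leaves}

\begin{proposition}
\label{AlgProp}
A differential with $\dim V=2$ generates a Teichm\"uller curve if and only if its leaf has finitely many walls modulo $\Gamma$.
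\end{proposition}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be a torsion-free subgroup of finite index, and put $C=\cL/\Gamma'$.

Suppose that the differential generates a Teichm\"uller curve $M$. Then $C$ is a finite cover of the normalization of $M/\bC^*$, so it is an algebraic curve. At a puncture of $C$, periods have moderate growth and quasi-unipotent monodromy. On a finite cover of a punctured disc, the map to $\bP(V_\bC)$ therefore reads $f(w)+c\log(w)/2\pi i$ in a suitable real affine coordinate, with $f$ meromorphic and $c$ real. The set where this function is real has finitely many branches at $w=0$. Hence $C$ has finitely many walls.

Conversely, suppose that $C$ has finitely many walls. Then it has finitely many chambers and cusps. The stabilizer of a chamber $D$ acts on the surfaces of $D$ by affine maps, which permute the boundary edges of the core and preserve its area. So it is trivial unless these edges are all parallel, and in that case it acts on the half-plane $D$ by translations. Since $\Theta(D)$ is countable, each chamber of $C$ is an ideal polygon with finitely many sides and at most one puncture.

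Near a cusp we use the coordinate $u$ given by $[\omega]=[ua+b]$. A neighborhood of the cusp in $C$ consists of finitely many neighborhoods of infinity in the half-planes $\pm\Im u\geq0$, glued cyclically by real affine maps. In the metric $|du/u|$ it is bi-Lipschitz to a half-infinite cylinder, so it is a punctured disc.

Thus $C$ has finite conformal type. Its map to the moduli space of pointed curves extends over the punctures to the Deligne--Mumford compactification \cite{Ima}, and so it is algebraic. The closure of its image in the projectivized stratum gives the required Teichm\"uller curve.
\end{proof}

\subsection{Twist Operators}

Let $v\in H$. For a prong $h$ that crosses $\gamma_j$, put $\rho_v(h)=v(\gamma_j)/\kappa_j$.

\begin{definition}
The \emph{twist operator} $N_I\colon H\to H$ is given by $(N_Iv)(e)=0$ for $e\in I$, and by
$$(N_Iv)(e)=\rho_v(\text{tail of }e)-\rho_v(\text{head of }e)\quad\text{for } e\notin I.$$
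A wall is \emph{parabolic} if $0\neq N_IV\subset V$ at each of its two ends.
\end{definition}

The class $N_Iv$ is represented by $\sum_j\kappa_j^{-1}v(\gamma_j)\,d\beta_j$, where $\beta_j$ increases outward from $0$ to $1$ across a collar of $\gamma_j$. Hence $N_I$ is the same for all walls around a cusp, its image lies in $W_1$, and
$$\langle N_Iv,w\rangle=\sum_j v(\gamma_j)w(\gamma_j)/\kappa_j\qquad\text{for }w\in W_1.$$
We have $N_Ia=0$, and $N_Ib$ vanishes on $I$. On a parabolic wall it follows that $N_Ib=\nu a$ for some $\nu\neq0$, and likewise at the other end. Thus $V\subset W_1$, and
\begin{equation}
\label{PosEq}
\nu\langle a,b\rangle=\sum_j b(\gamma_j)^2/\kappa_j>0.
\end{equation}
In a leaf that has a parabolic wall, we call a chamber \emph{positive} or \emph{negative} according to the sign of $\langle\Re\omega,\Im\omega\rangle$. Every wall separates a positive chamber from a negative one. By \eqref{PosEq}, the chamber of $X(G,a+ib)$ has the sign of $\nu$.

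\section{Rigidity of the Tangent Plane}

Fix a leaf $\cL$, a wall $G_*$ and a linear map $\varphi\colon V\to H$. We say that an edge $e$ has \emph{color} $\chi(e)\in\bR$ if
$$(\varphi v)(e)=\chi(e)\,v(e)\quad\text{for all }v\in V.$$
This means that deforming $V$ by $\varphi$ preserves the direction of $e$. We show in two situations that $\varphi$ is a \emph{scalar}, that is, a multiple of the inclusion, as soon as enough edges have colors.

\subsection{Edges of Maximal Color}

In this subsection, assume that every edge of every wall within distance $R\leq\infty$ of $G_*$ has a color. Call an edge \emph{red} if its color is the largest one that occurs in $G_*$.

Consider a mutation between two of these walls. Evaluating $\varphi a$ on \eqref{SlideEq} gives $\chi(e')=\chi(e)$. Evaluating $\varphi b$ then gives
$$\sum_i\big(\chi(e)-\chi(f_i)\big)\,b(f_i)=0.$$
So mutations preserve colors, and, since $b(f_i)>0$, \emph{red edges slide only along red edges}. This has two consequences.

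First, let $G_0$ be a connected component of the union of the red edges. The sectors assigned to its edges are also sectors of $(G_0)_I$. So a mutation of $G$ restricts to a mutation of the skeleton $G_0$, and we follow $G_0$ and its faces through mutations in this way. To $X(G,\ell)$ we associate the \emph{red surface} $X(G_0,\ell|_{G_0})$. By Lemma \ref{MutLem}(b), the red surfaces stay in one $\GL$-orbit as we move along the walls of a chamber.

Second, consider an end of a wall within distance $R-k$ of $G_*$. Going around the cusp shows the following.
\begin{itemize}
\item[$(*)$] If a red edge outside $I$ crosses $\gamma_j$, then every edge along $\gamma_j$ is red.
\end{itemize}

An \emph{intruder} in a face $p$ of $G_0$ is a ray of $G_0$ in $p$ that is half of an edge of $G$. That edge is not red. If $\varphi$ is not a scalar, then $G_0$ has an intruder, because $G$ is connected.

\begin{lemma}
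\label{IntrLem}
Consider a mutation at $I$ of a wall within distance $R-k$ of $G_*$. If an intruder of $p$ lies in $I$, then $p\subset I$, and this intruder stays in $p$. If no intruder of $p$ lies in $I$, then all of them stay in $p$.
\end{lemma}

\begin{proof}
Suppose that an intruder lies in $I$ and that $p\not\subset I$. Walking around $p$, we find an edge $e\notin I$ of $p$ followed by an intruder $f\in I$, such that all edges of $p$ between them lie in $I$ and no intruder between them does. The curve $\gamma_j$ that crosses this end of $e$ then runs along $f$, which contradicts $(*)$. So $p\subset I$, and the mutation moves neither the edges of $p$ nor the intruder.

Suppose that no intruder of $p$ lies in $I$. Then the chain assigned to an intruder runs along edges of $p$. So the intruder advances in $G$ exactly as it does as a ray of $G_0$, and rays keep their poles.
\end{proof}

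\begin{lemma}
\label{StraightLem}
Let $D$ be a chamber with finitely many walls, all within distance $R-k$ of $G_*$. Suppose that, in one of these walls, half of an edge $e$ is an intruder in $p$. Then $p$ is straight on the red surfaces of $D$, and $e$ does not slide in any mutation along $D$.
\end{lemma}

\begin{proof}
Choose $v_0$ in the open cone of the wall, and choose $v_1\in V\setminus\{0\}$ with $v_1(e)=0$. The path $v_t=(1-t)v_0+tv_1$ passes through consecutive walls of $D$. Let $e_t$ be the edge that $e$ has become at time $t$. Stop at the first cusp at which an intruder of $p$ lies in $I$. Until then $e_t$ remains an intruder by Lemma \ref{IntrLem}, and so $v_t(e_t)>0$.

By \eqref{SlideEq}, $v_t(e_t)$ is the sum of $v_t(e)$ and of terms $v_t(f)$, where each $f$ is an edge along which $e$ has slid. Each such term is an affine function of $t$ that has already passed from positive to negative values. Thus $v_t(e_t)\leq v_t(e)$, with strict inequality after a slide. Since $v_1(e)=0$, we stop at a time $t_*\in(0,1]$.

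At that cusp $p\subset I$, by Lemma \ref{IntrLem}. By Lemma \ref{MutLem}(c), $p$ is straight, and its boundary edges are annihilated by $v_{t_*}$. Now repeat the argument with $-v_1$ in place of $v_1$. The two paths cover $\bP(V)$ and meet only at $[v_0]$ and $[v_1]$. Both must stop at the direction of the boundary of $p$, so $t_*=1$ for both. A slide would now make $v_t(e_t)$ negative for $t$ near $1$.
\end{proof}

\subsection{Two Rigidity Statements}

\begin{proposition}
\label{RigidPar}
Suppose that every wall of $\cL$ is parabolic and that every negative chamber has at most $m$ walls. If all edges of all walls within distance $R=2k+m+1$ of $G_*$ have colors, then $\varphi$ is a scalar.
\end{proposition}

\begin{proof}
Suppose not. Choose in $G_*$ a red component $G_0$ and a face $p$ with an intruder. The sets $I$ of the two ends are disjoint, so $p\not\subset I$ at one end $a$. This remains true around the cusp of $a$, because a face contained in $I$ is unchanged by both mutations. Write $N_Ib=\nu a$. After one clockwise mutation if necessary, we may assume that $X(G,a+ib)$ lies in a negative chamber. Then $\nu<0$.

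Let $\rho$ be the function $\rho_b$ computed in the skeleton $G_0$. By $(*)$, the curves $\gamma_j$ crossed by edges of $G_0$ are the same for $G$ and for $G_0$, and so are the numbers $\kappa_j$. Hence
$$\rho(\text{tail of }e)-\rho(\text{head of }e)=\nu\,a(e)<0$$
for every edge $e\notin I$ of $G_0$.

The face $p$ contains a ray, so it is made of half-planes. Choose one whose boundary contains an edge outside $I$. Let $h^-$ and $h^+$ be its left and right rays. Two successive prongs on its boundary that are joined by a chain bound a common sector, so they have the same value of $\rho$. Summing the displayed inequalities along the boundary gives $\rho(h^-)<\rho(h^+)$. Therefore $\rho(h^+)>0$ or $\rho(h^-)<0$.

For each boundary curve $\gamma$ of $(G_0)_I$, the number $b(\gamma)$ is the total $b$-length of the chains of its lower sectors minus that of its upper sectors. So if $\rho(h^+)>0$, some lower sector along the curve through $h^+$ has a non-empty chain. The ray $h^+$ points to the right, so the sector assigned to it in $X(G,a+ib)$ is a lower one. Going clockwise around the cusp, we reach a negative chamber every second step, and in these chambers $h^+$ visits all the lower sectors along its curve. If $\rho(h^-)<0$, the same reasoning applies to $h^-$ and the upper sectors.

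In either case, within $k$ steps we find a negative chamber $D$ with a red surface that has a vertical half-plane at $p$ with a non-empty chain. By Lemma \ref{MutLem}(c), $p$ is not straight. But $p$ still has an intruder by Lemma \ref{IntrLem}, and all walls of $D$ are within distance $k+m+1=R-k$ of $G_*$. This contradicts Lemma \ref{StraightLem}.
\end{proof}

\begin{proposition}
\label{RigidFin}
Suppose that every chamber of $\cL$ has finitely many walls. If all edges of all walls have colors, then $\varphi$ is a scalar.
\end{proposition}

\begin{proof}
Here $R=\infty$, and any two walls are joined by mutations. Call an edge \emph{fixed} if it does not slide in any sequence of mutations. If $\varphi$ is not a scalar, then there is an intruder, and its edge is fixed by Lemma \ref{StraightLem}.

Let $z$ be an endpoint of a fixed edge $f$. At a cusp with $f\notin I$, no edge of $I$ contains $z$, since otherwise $f$ would slide as we go around that cusp. Every saddle connection of a chamber belongs to $I$ at one of the cusps of the chamber. So in every chamber, all saddle connections at $z$ are parallel to $f$.

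When an edge slides, its strip has at least three singular points on its boundary. Two non-parallel saddle connections then leave each of its endpoints. It follows that every edge at $z$ is fixed and parallel to $f$. Since skeletons are connected, all edges are parallel, which contradicts $\dim V=2$.
\end{proof}

\section{Bounds on Parabolic Leaves}

\begin{lemma}
\label{ChamberLem}
There is a number $m$, computable from the stratum, with the following property. If a non-empty set of parabolic walls of $\cL$ is closed under mutation, then it contains every wall of $\cL$, and every negative chamber has at most $m$ walls.
\end{lemma}

\begin{proof}
Let $D$ be a chamber with a wall in the given set. Define a seminorm on $V$ by $\|v\|=\sum_f|v(f)|$, where $f$ runs over the boundary edges of all polar domains, with multiplicity. Every vertical line in a strip crosses the boundary of the core twice, and the vertical lines in half-planes miss it. Hence $\|v\|=2\sum_{e\in E}v(e)$ on the closed cone of any wall of $D$.

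Consider a parabolic wall of $D$, with twist operators $N,N'$, so that $Nb=\nu a$ and $N'a=\nu'b$. By \eqref{PosEq}, we have $\rho_b(h)^2\leq\nu\langle a,b\rangle$ for every prong $h$. Also $|\nu|\,\|a\|\leq4n\max_h|\rho_b(h)|$. Therefore
$$|\nu|\,\|a\|^2\leq16n^2|\langle a,b\rangle|,\qquad\text{and likewise}\qquad|\nu'|\,\|b\|^2\leq16n^2|\langle a,b\rangle|.$$
The number $\nu\nu'$ is a non-zero eigenvalue of $NN'$, which is one of finitely many rational matrices. So there is a computable $c>0$, depending only on the stratum, such that
\begin{equation}
\label{GapEq}
|\langle a,b\rangle|\geq c\,\|a\|\,\|b\|.
\end{equation}

Follow consecutive walls of $D$ in both directions from the given one. They are all parabolic. If $\|\cdot\|$ is a norm, then by \eqref{GapEq} each cone and its negative cut a region of area at least $c$ from the unit ball, where area is measured by $\langle\cdot,\cdot\rangle$. So the sequence closes up. If $\|\cdot\|$ has a kernel, then the cones cut consecutive bounded intervals, of length bounded below, from an affine line $\|v\|=1$. So they exhaust that line. In both cases we obtain all walls of $D$. The first assertion follows because $\cL$ is connected.

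Let $(X,\omega)$ be a surface of $D$, and write $[\omega]=v+iw$. There are no residues, so $\omega=d(x+iy)$ on each polar domain $U_p$. Replace $x+iy$ by a smooth function on the disc $U_p\cup\{p\}$ with the same boundary values. Stokes' theorem gives
$$\langle v,w\rangle=\operatorname{Area}(K)+\sum_p\int_{\partial U_p}x\,dy\ \geq\ -(\|v\|+\|w\|)^2.$$
If $D$ is negative, it follows that $|\langle v,w\rangle|\leq(\|v\|+\|w\|)^2$ for all $v,w\in V$. Then $\|\cdot\|$ is a norm. Choose $v,w$ in its unit ball that maximize $|\langle v,w\rangle|$. The ball lies in the parallelogram with vertices $\pm v\pm w$, which has area at most $16$. So $D$ has at most $16/c$ walls.
\end{proof}

\begin{theorem}
\label{ParThm}
In a given stratum, only finitely many pairs $(G,V)$, up to isomorphism, occur as walls of leaves all of whose walls are parabolic. These pairs can be computed. Every such leaf defines a non-elementary Teichm\"uller curve.
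\end{theorem}

\begin{proof}
Let $G$ be a wall of such a leaf, and put $R=2k+m+1$. Let $\cA$ be the real algebra of operators on $H=\bR^E$ generated by the twist operators at the ends of all walls within distance $R+m$ of $G$. Each generator is a rational matrix determined by $G$ and by a bounded sequence of subsets and senses of mutation. So there are finitely many possibilities for $(G,\cA)$.

The plane $V$ is a simple $\cA$-module, because $Nb=\nu a$ and $N'a=\nu'b$, while $Na=N'b=0$. We claim that every $\varphi\in\Hom_\cA(V,H)$ is a scalar. Let $e$ be an edge of a wall within distance $R$ of $G$. It is a saddle connection of the adjacent negative chamber, which has at most $m$ walls. So $e\in I$ for an end $a$ of a wall within distance $R+m$. At this end,
$$(\varphi a)(e)=\nu^{-1}(\varphi N_Ib)(e)=\nu^{-1}(N_I\varphi b)(e)=0.$$
Since $a$ spans the kernel of $e$ in $V$, the edge $e$ has a color. The claim follows from Proposition \ref{RigidPar}.

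Thus $V$ is the only submodule of $H$ in its isomorphism class. A sum of pairwise non-isomorphic simple submodules is direct. So each pair $(G,\cA)$ admits at most $n/2$ planes $V$, which proves finiteness.

Two walls of $\cL$ with isomorphic pairs $(G,V)$ differ by an element of $\Gamma$. By Proposition \ref{AlgProp}, $\cL$ defines a Teichm\"uller curve. It is non-elementary because $V\subset W_1$ and $\langle a,b\rangle\neq0$.

It remains to compute the pairs. For each possible $(G,\cA)$, consider the planes $V$ that meet $\bR^E_{>0}$, are simple submodules, and satisfy $\dim\Hom_\cA(V,H)=1$. They form a finite set defined by a first-order formula over $\bQ$. So they can be listed, with real algebraic coordinates, by quantifier elimination. Delete the pairs $(G,V)$ that are not parabolic. Then repeatedly delete any pair that has a mutation no longer on the list. By Lemma \ref{ChamberLem}, exactly the required pairs remain, and their classes under mutation correspond to the curves.
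\end{proof}

\section{Proof of the Hodge Criterion}

\subsection{The Surface Near an End}
\label{NeckSect}

Fix an end $a$ of a wall $G$. Put $X_s=X(G,a+sb)$ for small $s>0$, and put $X^\perp=X(G_I,b)$. Fix $\delta>0$ with $2\delta<a(e)$ for all $e\notin I$. Comparing half-planes shows that the $\delta$-neighborhood of $G_I$ in $X_s$ is a rescaled copy of the $(\delta/s)$-neighborhood of $G_I$ in $X^\perp$. As $s\to0$, the latter sets exhaust the complement of the poles of $X^\perp$.

The curve $\gamma_j$ runs clockwise around a pole of $X^\perp$ of order $\kappa_j+1$. Choose a small coordinate disc $|w_j|\leq1$ at this pole. In it, the flat distance to $G_I$ is comparable to $|w_j|^{-\kappa_j}$. Hence, for a constant $C_0$, the surface $X_s$ contains the annuli
$$A_j=\{C_0s^{1/\kappa_j}<|w_j|<1\}.$$
Along each prong, $w_j$ tends to zero and its argument converges.

\subsection{From Holomorphic Forms to Parabolic Walls}

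\begin{proposition}
\label{HodgePar}
If condition (2) of Theorem \ref{HodgeThm} holds, then every wall of the leaf is parabolic.
\end{proposition}

\begin{proof}
The classes of holomorphic forms make up a holomorphic subbundle of $H_\bC$ over $\cL$. The set where it meets $V_\bC$ non-trivially is analytic and has interior, so it is all of $\cL$. Thus each $X_s$ carries a non-zero holomorphic form $\eta_s$ with class in $V_\bC$. The absolute periods of such a form cannot lie on a real line, so we may normalize
$$[\eta_s]=x_sa+b,\qquad x_s\in\bC.$$
By the bilinear relations, its $L^2$-norm satisfies $\|\eta_s\|_2=O(|x_s|^{1/2})$.

Put $L=\log(1/s)$. Since $a(\gamma_j)=0$, on $A_j$ we have
$$\eta_s=-\frac{b(\gamma_j)}{2\pi i}\frac{dw_j}{w_j}+dg_j$$
for a holomorphic function $g_j$. The terms of the Laurent series are orthogonal. By the Cauchy--Schwarz inequality, the oscillation of $g_j$ on the smaller annulus $2C_0s^{1/\kappa_j}\leq|w_j|\leq1/2$ is $O(\|\eta_s\|_2)$. So the integral of $\eta_s$ outward along a prong $h$, across the smaller annulus, is $\rho_b(h)L/2\pi i+O(1+\|\eta_s\|_2)$.

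An edge $e\notin I$ consists of two such crossings, two fixed compact arcs of $X^\perp$, and a middle segment of bounded length. Every point of the middle segment is the center of an embedded flat disc of radius bounded below. By the mean value inequality, the last three pieces contribute $O(\|\eta_s\|_2)$. Therefore
\begin{equation}
\label{AsympEq}
x_s\,a(e)+b(e)=\frac{L}{2\pi i}(N_Ib)(e)+O\big(1+|x_s|^{1/2}\big)\qquad(e\notin I).
\end{equation}
Since $a(e)>0$, this gives $x_s=O(L)$. Dividing by $L$, we see that $(2\pi ix_s/L)\,a$ tends to $N_Ib$. Hence $N_Ib\in\bR a$.

Suppose that $N_Ib=0$. Then $x_s$ is bounded by \eqref{AsympEq}, and so is $\|\eta_s\|_2$. A subsequence of the $\eta_s$ converges locally uniformly to a square-integrable holomorphic form on the complement of the poles of $X^\perp$. The limit extends holomorphically over the poles. Its period on each edge $e\in I$ is the positive number $b(e)$. Since $G_I$ carries the homology of $X^\perp$, all its absolute periods are real, and so it vanishes. This is a contradiction.
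\end{proof}

\subsection{From Algebraicity to Holomorphic Forms}

We use the following facts about a family of pointed curves over a smooth algebraic curve $C$.
\begin{enumerate}
\item[(H1)] The local system $H^1(X;\bC)$ is semisimple, and its rank one subsystems have finite monodromy \cite[4.2.6, 4.2.8]{Del71}.
\item[(H2)] As a complex variation of Hodge structure, each isotypic component of $H^1(X;\bC)$ is a tensor product $S\otimes U$, where $S$ is a polarized variation with irreducible monodromy and $U$ is constant \cite[Prop. 1.13]{Del87}.
\item[(H3)] In an admissible graded-polarizable variation of mixed Hodge structure, the monodromy invariant vectors form a mixed Hodge substructure of each fiber, and this structure does not depend on the fiber \cite[Prop. 4.19]{SZ}.
\end{enumerate}
The local system $H$ is such a variation. Its weight filtration is $W_0\subset W_1\subset H$, and $F^1$ consists of the classes of forms with at most simple poles on $P$.

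\begin{proposition}
\label{AlgHodge}
Every non-elementary Teichm\"uller curve satisfies condition (2) of Theorem \ref{HodgeThm}.
\end{proposition}

\begin{proof}
Let $C=\cL/\Gamma'$ as in Proposition \ref{AlgProp}, and let $\bar C$ be its compactification. Shrink $\Gamma'$ so that its image in $\mathrm{GL}(V)$ has connected Zariski closure. By hypothesis, $V_1=V\cap W_1$ is non-zero and embeds in $H^1(X;\bR)$. By (H1), either $V=V_1$ and $V_\bC$ is irreducible, or the monodromy of $V_1$ is trivial.

\medskip

\noindent \textit{Irreducible Case:} Let $\bar V$ be the image of $V$ in $H^1(X;\bR)$, and write $\bar V_\bC=S\otimes u$ with $u\in U$ as in (H2). The monodromy of $S$ is not unitary, because a bounded subgroup of $\mathrm{GL}_2(\bR)$ is virtually abelian. So $S$ has at least two Hodge types. Since $H^1(X;\bC)$ has only two, $U$ has only one. Thus $\bar V$ is a subvariation of Hodge structure.

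Let $\iota\colon\bar V\to V$ be the inverse of the projection, and let $\pi$ be the orthogonal projection of $H^1(X;\bR)$ onto $\bar V$. Then $\psi=\iota\pi$ is a flat section of $\Hom(H^1(X;\bR),W_1)$. By (H3), its component $\psi^{0,0}$ in the Deligne splitting is flat. The difference $\psi-\psi^{0,0}$ takes values in $W_0\otimes\bC$, because $\pi$ has type $(0,0)$. This difference vanishes on the irreducible system $\bar V_\bC$, because $W_0$ has trivial monodromy. So $\iota$ preserves $F^1$, and $V_\bC$ contains the class of a non-zero holomorphic form.

\medskip

\noindent \textit{Trivial Case:} We show that this case cannot occur. We first prove that all of $V$ has trivial monodromy. Suppose that $V_1=\bR v$ and $u\in V\setminus V_1$. Residues are invariant, so a loop $\sigma$ in $C$ acts by $u\mapsto u+\epsilon(\sigma)v$. Let $\eta$ be the holomorphic form whose real part agrees with $v$ on closed curves. By (H3), it comes from a constant form on a constant abelian quotient $A$ of the Jacobians.

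The class $u$ is Poincar\'e dual to a real chain $u^\vee$ with boundary in $P$. The $1$-form $d\int_{u^\vee}\eta$ on $C$ is a combination of pullbacks of a holomorphic form on $A$, under the Abel--Jacobi maps of differences of poles. So it extends holomorphically to $\bar C$. Its periods $\pm\epsilon(\sigma)\langle v,\eta\rangle$ lie on a real line, and therefore they vanish. Since $\langle v,\eta\rangle\neq0$, we get $\epsilon=0$.

Thus $\Gamma'$ acts trivially on $V$. Distinct walls of a chamber are then inequivalent under $\Gamma'$. By Proposition \ref{AlgProp}, every chamber has finitely many walls.

For $v\in H$, there is a unique $\xi_v\in F^1$ with $\Re\xi_v-v\in W_0$ and $\Im\xi_v\in W_1$. The same holds within any mixed Hodge substructure of $H$. So for $v\in V$, the class $\xi_v$ is constant and monodromy invariant by (H3). Define $\varphi(v)=\Im\xi_v$. We claim that every edge has a color. Every saddle connection lies in $I$ at some end $a$, so it suffices to show that $\xi_a$ vanishes on $I$.

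Let $s\to0$ along a sequence for which $X_s$ converges in $\bar C$, and consider the limiting stable pointed curve. By Section \ref{NeckSect}, each $\gamma_j$ is pinched or surrounds a marked point, and the components of $X^\perp$ that contain edges are components of the normalized limit. The forms $\xi_a$ stay bounded in the bundle of stable forms with at most simple poles on $P$. Indeed, otherwise a rescaled limit would be a non-zero form of this kind with no residues and no periods on any component. So a subsequence converges.

The limit has imaginary absolute periods on $X^\perp$, because $a$ vanishes on $I$. A power of the local monodromy is a product of positive Dehn twists in all the pinched curves. By the Picard--Lefschetz formula, the invariant class $\Im\xi_a\in W_1$ vanishes on each of these curves. So the limit has no residues on $X^\perp$. It is holomorphic there with imaginary periods, and hence it is zero. The periods of $\xi_a$ are constant, so they vanish on $I$. This proves the claim.

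By Proposition \ref{RigidFin}, $\varphi$ is a scalar $\chi$. Let $v\in V_1$ be non-zero. Then $\xi_v$ is a non-zero holomorphic form whose absolute periods are those of $(1+i\chi)v$. They lie on a real line, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{HodgeThm} and \ref{FinThm}]
Condition (1) implies (2) by Proposition \ref{AlgHodge}. Condition (2) implies that all walls are parabolic by Proposition \ref{HodgePar}, and this implies (1) by Theorem \ref{ParThm}. Under (2), the plane $V$ is spanned by $[\Re\eta]$ and $[\Im\eta]$, so all residues vanish. The non-elementary Teichm\"uller curves are therefore exactly those in Theorem \ref{ParThm}, which gives Theorem \ref{FinThm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MinCor}]
With one zero we have $W_0=0$, and with at most two poles $W_1$ has codimension at most one. So every Teichm\"uller curve is non-elementary. The first two assertions follow from Theorems \ref{FinThm} and \ref{HodgeThm}.

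Now suppose that all zeros are simple and that $M$ is a non-elementary curve. For small $t$, the form $\omega+t\eta$ lies in the stratum, and the derivative of its periods at $t=0$ is $[\eta]$. At a general point, $[\omega]$ and $[\eta]$ span the tangent plane of $M$, and neither direction changes the Riemann surface $X$. So the Hodge structure of $X$ is constant along the leaf. This contradicts \eqref{AsympEq}, which shows that $x_s\to\infty$.
\end{proof}

\section{Examples}
\label{ExSect}

Let $T_d$ be the polynomial with $T_d(2\cos\phi)=2\cos d\phi$. Consider the forms
$$\omega_r=y^{2r+1}\,dx\quad\text{on the curves}\quad y^2=T_d(x)-t,\qquad t\neq\pm2.$$
For $r=-1$ they are holomorphic, and they give Veech's regular polygon curves \cite{Veech, Loc}. The case $r=0$ is closely related to the stability conditions of type $I_2(d)$ studied in \cite{DHL}.

\begin{proposition}
Let $d\geq5$ be odd, and let $r\neq-1$ be an integer. The closure of the set of non-zero multiples of the forms $\omega_r$ is a non-elementary Teichm\"uller curve in a meromorphic stratum of genus $(d-1)/2$. The smallest field over which its linear equations are defined is $\bQ(\cos(2\pi/d))$. In particular, it is not obvious.
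\end{proposition}

\begin{proof}
The form $\omega_r$ has order $2r+2$ at the $d$ finite Weierstrass points and order $-(2r+1)d-3$ at infinity. It has no other zeros or poles. So the anti-invariant part of $H$ under the hyperelliptic involution is identified with $H^1(X;\bR)$, and $[\omega_r]$ lies in its complexification.

Take $t\in(-2,2)$ and write $x=2\cos\phi$. In the coordinate $\phi$, the intervals between consecutive roots of $T_d-t$ are centered at $\pi l/d$ for $1\leq l\leq d-1$. The cycles $c_l$ that surround them form a basis of $H_1(X)$. Put $\psi=\phi-\pi l/d$. Then
$$y^2=2(-1)^l\cos d\psi-t,\qquad dx=-2\Big(\sin\frac{\pi l}{d}\cos\psi+\cos\frac{\pi l}{d}\sin\psi\Big)d\psi.$$
On a symmetric contour around the interval, $y$ is an odd function of $\psi$. So $y^{2r+1}\sin\psi$ is even, and its contour integral vanishes. With suitable orientations, the period of $\omega_r$ on $c_l$ is therefore $\sin(\pi l/d)$ times a factor that depends only on $r$, $t$ and the parity of $l$.

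Let $V$ be spanned by the restrictions of the vector $(\sin(\pi l/d))_l$ to even $l$ and to odd $l$. We have shown that $[\omega_r]\in V_\bC$, and this persists under analytic continuation in $t$. The family is algebraic and two-dimensional, so its closure is a Teichm\"uller curve. It is non-elementary, since $V\subset W_1$ and $V\cap W_0=0$.

The field of definition of $V$ is generated by the ratios $\sin(\pi l/d)/\sin(\pi l'/d)$ with $l\equiv l'\pmod 2$. These lie in $\bQ(\cos(2\pi/d))$, and one of them equals $1+2\cos(2\pi/d)$. An obvious curve with vanishing residues is defined over $\bQ$.
\end{proof}

The computation applies equally to $r=-1$. So in these examples, the holomorphic form of Theorem \ref{HodgeThm} is Veech's form $dx/y$.

\medskip

\noindent \textbf{Open Problem.} Does the holomorphic form $\eta$ of Theorem \ref{HodgeThm} always generate a Teichm\"uller curve in its own stratum? Which Veech surfaces arise in this way?

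\end{document}
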